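\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Hgn}{\mathcal{H}_{g,n}}
\newcommand{\bHg}{\overline{\mathcal{H}}_g}
\newcommand{\bHgn}{\overline{\mathcal{H}}_{g,n}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\bMg}{\overline{\mathcal{M}}_g}
\newcommand{\bMgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\title{Divisors on moduli of pointed hyperelliptic curves via the theorem of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

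\begin{abstract}
We give a short algebraic proof of Scavia's description of the rational divisor class groups of the stacks of smooth and of stable pointed hyperelliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Divisor classes on the stack $\Mgn$ of smooth pointed complex curves, and on its compactification $\bMgn$, have been understood since the work of Harer \cite{harer} and of Arbarello and Cornalba \cite{AC}. For the stack $\Hg$ of smooth hyperelliptic curves, Arsie and Vistoli \cite{AV} found that the Picard group is finite and cyclic. Cornalba and Harris \cite{CH} used test curves to show that the boundary classes of the compactification $\bHg$ are independent, and Cornalba \cite{cornalba} went on to compute $\Pic(\bHg)$.

The pointed stacks $\Hgn$ and $\bHgn$, whose definitions we recall in Section~\ref{prelim}, were treated by Scavia \cite[Theorem 1.1]{scavia}. The purpose of this note is to give a simpler proof of his theorem. The ground field is $\C$.

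\begin{thm}[Scavia]\label{main}
Let $g\geq 2$ and $n\geq 1$.
\begin{enumerate}[label=(\alph*)]
\item The classes $\psi_1,\dots,\psi_n$ form a basis of $\Pic(\Hgn)_\Q\cong\Cl(\Hgn)_\Q$.
\item The classes $\psi_1,\dots,\psi_n$, together with the classes of all the boundary divisors, form a basis of $\Cl(\bHgn)_\Q$.
\end{enumerate}
\end{thm}

Here $\psi_i$ is the class of the line bundle $\mathcal L_i$ whose fiber at $(C;p_1,\dots,p_n)$ is the cotangent line of $C$ at $p_i$.

Scavia obtains (a) by computing $H^1(\Hgn,\Q)$ and $H^2(\Hgn,\Q)$, using Totaro's spectral sequence for configuration spaces and the action of the hyperelliptic mapping class group. Algebraic approaches came later. Pernice \cite{pernice} treated $n=1$, and Canning and Larson \cite{CL} treated $n\leq 2g+6$, in both cases as part of a computation of the Chow ring. Landi \cite{landi} determined the integral Picard group of $\Hgn$ for every $n$, which is finer information than (a). He presents an open substack of $\Hgn$ as a quotient, and applies equivariant intersection theory for $n\leq 2g+3$ and the Grothendieck--Lefschetz theorem for larger $n$. The only proof of (b) that we know is the original one. It classifies the boundary divisors, establishes smoothness and transversality along them by deformation theory, and computes degrees on five kinds of test families.

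Our argument runs as follows. The group $\Pic(\Hgn)_\Q$ embeds in the rational Picard group of the configuration space of a generic hyperelliptic curve $X$. The theorem of the cube reduces the study of $\Pic(X^n)$ to the case $n=2$, which amounts to solving two linear equations. This shows that the classes in Theorem~\ref{main} are generators. A relation among them gives an invertible function on $\Hgn$, and we check that all such functions are constant. We thus need neither a list of the boundary divisors nor any knowledge of the singularities of $\bHgn$ (for which see \cite{BM}).

Several of the ingredients have appeared before. Solving for coefficients of the equation of the curve in terms of the marked points is the device used in \cite{pernice} and, for $n\leq 2g+3$, in \cite{landi}. Lemma~\ref{basic} is part of \cite[Proposition 2.2]{scavia}, and the moving point in Proposition~\ref{fiber} is that of the first test family in \cite[\S 6]{scavia}; we include full proofs of both statements. Lemma~\ref{pairs} is a classical consequence of the theorem of the cube, and the link between invertible functions and relations among boundary divisors is standard. Our contribution is to observe that these last two facts can replace the topological, Lefschetz-theoretic and deformation-theoretic parts of the earlier proofs.

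\section{Preliminaries on stacks of hyperelliptic curves}\label{prelim}

Fix $g\geq 2$. We use two classical facts about the reduced closed substack $\Hg\subseteq\Mg$ of hyperelliptic curves. First, it is smooth and irreducible of dimension $2g-1$; see \cite[Corollary 4.7]{AV} or \cite[Lemma XI.6.15]{ACG}. Second, sending a curve to its branch points identifies the coarse moduli space $H_g$ with $M_{0,2g+2}/S_{2g+2}$.

Let $\bHg$ be the closure of $\Hg$ in $\bMg$. We write $\Hgn$ for the preimage of $\Hg$ in $\Mgn$, and $\bHgn$ for the reduced preimage of $\bHg$ in $\bMgn$. The \emph{boundary divisors} are the irreducible components of $\bHgn\setminus\Hgn$. For a curve $C$, we let $F(C,n)\subseteq C^n$ be the complement of the diagonals $\Delta_{ij}=\{p_i=p_j\}$, $i<j$.

\begin{lemma}\label{basic}
Let $n\geq 0$.
\begin{enumerate}[label=(\alph*)]
\item The forgetful morphism $\pi_n\colon\Hgn\to\Hg$ is smooth, with fiber $F(C,n)$ over $[C]$. In particular, $\Hgn$ is smooth and irreducible.
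\item The open substack $\Hgn$ is dense in $\bHgn$, and its complement has pure codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The stack $\Hgn$ is the complement of the diagonals in the $n$-th fiber power of the universal curve over $\Hg$.

(b) The complement is cut out by the Cartier divisor of singular curves in $\bMgn$, so it suffices to prove density. This holds by definition for $n=0$; assume it for $n$. The morphism $\overline{\mathcal M}_{g,n+1}\to\bMgn$ is the universal curve \cite{knudsen}, so it is flat, and hence universally open. The preimage of $\Hgn$ is therefore dense in $\overline{\mathcal H}_{g,n+1}$. This preimage is a family of smooth curves, and $\mathcal H_{g,n+1}$ is dense in it, being the complement of $n$ sections.
\end{proof}

Let $\mathcal X$ be $\Hgn$ or $\bHgn$. As in \cite{vistoli}, $\Cl(\mathcal X)_\Q$ is the $\Q$-vector space on the prime divisors of $\mathcal X$, modulo the span of the divisors of nonzero rational functions. This definition does not require normality. Since stabilizers are finite, every line bundle $L$ has a positive power $L^{\otimes N}$ with a nonzero rational section $s$, and the class of $L$ is $\frac1N\dv(s)$. On the smooth stack $\Hgn$ every divisor is Cartier, so this gives an isomorphism $\Pic(\Hgn)_\Q\cong\Cl(\Hgn)_\Q$.

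\section{Line bundles on fibers of the forgetful morphism}

In this section, curves are smooth, projective and geometrically connected. We write Picard groups additively, and we denote by $\omega_i$ the pullback to $C^n$ of the canonical bundle of the $i$-th factor.

\begin{prop}[Theorem of the cube]\label{cube}
Let $V_1,V_2,V_3$ be proper, geometrically integral varieties over a field $K$, and let $v_k\in V_k(K)$. A line bundle on $V_1\times V_2\times V_3$ is trivial if it is trivial on each of the three faces
\[\{v_1\}\times V_2\times V_3,\qquad V_1\times\{v_2\}\times V_3,\qquad V_1\times V_2\times\{v_3\}.\]
\end{prop}

\begin{proof}
See \cite[\S 10]{mumford} for algebraically closed $K$. The general case follows, because a line bundle on a proper, geometrically integral variety is trivial exactly when it and its dual have nonzero sections, and this is unaffected by field extension.
\end{proof}

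\begin{lemma}\label{pairs}
Let $C$ be a curve over a field $K$, with a point $w\in C(K)$. For $n\geq 2$, the group $\Pic(C^n)$ is generated by pullbacks along the coordinate projections $C^n\to C^2$.
\end{lemma}

\begin{proof}
Let $n\geq 3$, and write $C^n=C\times C\times C^{n-2}$, with base points $w$, $w$ and $(w,\dots,w)$. Let $e_1,e_2,e_3\colon C^n\to C^n$ be the projections onto the three faces. They are commuting idempotents, so for every $L\in\Pic(C^n)$ the class
\[(1-e_1^*)(1-e_2^*)(1-e_3^*)L\]
is killed by each $e_k^*$. It is thus trivial on each face, and it vanishes by Proposition~\ref{cube}. Expanding the product expresses $L$ as a sum of classes of the form $e_k^*L'$. Each of these is pulled back along a coordinate projection to $C^{n-1}$ or to $C^2$, and we conclude by induction on $n$.
\end{proof}

Let $B\subseteq\A^{2g-1}$ be the open set of those $(a_0,\dots,a_{2g-2})$ for which
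\[f(x)=x(x-1)(x^{2g-1}+a_{2g-2}x^{2g-2}+\dots+a_1x+a_0)\]
has distinct roots. The equation $y^2=f(x)$ defines a family of hyperelliptic curves of genus $g$ over $B$, that is, a morphism $B\to\Hg$. Let $X$ be the generic fiber of this family, a curve over $K=\C(a_0,\dots,a_{2g-2})$.

\begin{prop}\label{generic}
For every $n\geq 1$, the vector space $\Pic(X^n)_\Q$ is spanned by the $\omega_i$ and the $\Delta_{ij}$. Consequently, $\Pic(F(X,n))_\Q$ is spanned by the $\omega_i$.
\end{prop}

\begin{proof}
Let $w_0,w_1,w_\infty\in X(K)$ be the points above $x=0,1,\infty$. We have $2w_0\sim 2w_1\sim 2w_\infty$ and $\dv(dx/y)=(2g-2)w_\infty$. Hence each of these points is a multiple of the canonical class in $\Pic(X)_\Q$.

Suppose first that $n=2$. Let $U\subseteq X^2$ be the affine open set where $x_1,x_2\notin\{0,1,\infty\}$ and $x_1\neq x_2$, and put $d=x_1x_2(x_1-1)(x_2-1)(x_1-x_2)$. The coordinate ring of $U$ is a localization of
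\[R=\C[a_0,\dots,a_{2g-2},x_1,x_2,y_1,y_2,d^{-1}]\big/\big(y_1^2-f(x_1),\ y_2^2-f(x_2)\big).\]
The two relations can be rewritten as
\[a_0+a_1x_i=\frac{y_i^2}{x_i(x_i-1)}-x_i^{2g-1}-\sum_{k=2}^{2g-2}a_kx_i^k\qquad(i=1,2).\]
Since $x_1-x_2$ is invertible, they can be solved uniquely for $a_0$ and $a_1$. Thus
\[R\cong\C[a_2,\dots,a_{2g-2},x_1,x_2,y_1,y_2,d^{-1}]\]
is a unique factorization domain, and $\Pic(U)=0$.

It follows that $\Pic(X^2)$ is generated by the components of $X^2\setminus U$. These are the diagonal $\Delta_{12}$, the graph $\Gamma$ of the hyperelliptic involution, and the divisors $w\times X$ and $X\times w$ for $w\in\{w_0,w_1,w_\infty\}$. The last six are rational multiples of $\omega_1$ or $\omega_2$, and $\Gamma$ is eliminated by the relation
\[\dv(x_1-x_2)=\Delta_{12}+\Gamma-2(w_\infty\times X)-2(X\times w_\infty).\]
This settles the case $n=2$.

The case $n\geq 3$ now follows from Lemma~\ref{pairs}. For $n=1$, restriction to $X\times w_\infty$ is a surjection $\Pic(X^2)\to\Pic(X)$, and it sends $\omega_1,\omega_2,\Delta_{12}$ to $\omega_1,0,w_\infty$. Finally, $\Pic(F(X,n))$ is the quotient of $\Pic(X^n)$ by the classes $\Delta_{ij}$.
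\end{proof}

The next proposition is the source of all the linear independence that we need on the fibers.

\begin{prop}\label{fiber}
Let $C$ be a complex curve of genus $g\geq 2$, let $m_1,\dots,m_n$ be integers, and let $s$ be a nowhere vanishing regular section of $\bigotimes_i\omega_i^{\otimes m_i}$ over $F(C,n)$. Then $m_1=\dots=m_n=0$, and $s$ is a constant function.
\end{prop}

\begin{proof}
As a rational section on $C^n$, $s$ has divisor $\sum_{i<j}c_{ij}\Delta_{ij}$, for some integers $c_{ij}=c_{ji}$. Restrict to the copy of $C$ on which the $i$-th coordinate varies and the others are fixed at arbitrary distinct points $p_j$. We find
\begin{equation}\label{axis}
m_iK_C\sim\sum_{j\neq i}c_{ij}p_j,
\end{equation}
where $K_C$ is a canonical divisor. Replacing one point $p_j$ by a point $p$ and subtracting, we get $c_{ij}(p-p_j)\sim 0$ for all but finitely many $p\in C$. The classes $p-p_j$ are pairwise distinct, whereas a nonzero integer kills only finitely many points of the Jacobian. Hence all the $c_{ij}$ vanish. Taking degrees in \eqref{axis} gives $m_i=0$. So $s$ is a function without poles on the projective variety $C^n$, and it is constant.
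\end{proof}

\section{Proof of Theorem \ref{main}(a)}

\begin{lemma}\label{inject}
The pullback $\Pic(\Hgn)_\Q\to\Pic(F(X,n))_\Q$ is injective.
\end{lemma}

\begin{proof}
Placing three of $2g+2$ points at $0,1,\infty$ identifies $B$ with $M_{0,2g+2}/S_{2g-1}$. The map $B\to H_g=M_{0,2g+2}/S_{2g+2}$ is therefore finite and surjective. As $\Hg$ has finite diagonal, $B\to\Hg$ is finite and surjective too. It is also flat, because its source and target are smooth of the same dimension.

Set $Y=B\times_{\Hg}\Hgn$. The projection $q\colon Y\to\Hgn$ is finite and flat, of some degree $r>0$. The norm of $q^*L$ is $L^{\otimes r}$, so $q^*\colon\Pic(\Hgn)_\Q\to\Pic(Y)_\Q$ is injective.

By Lemma~\ref{basic}(a), $Y\to B$ is smooth with geometrically irreducible fibers, and its generic fiber is $F(X,n)$. The kernel of $\Pic(Y)\to\Pic(F(X,n))$ is generated by the prime divisors of $Y$ that do not dominate $B$. Each of these is the pullback of a prime divisor of $B$, and so it is principal, since $B$ is open in an affine space. Hence this second map is injective as well.
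\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
On every fiber of $\pi_n$, the line bundle $\mathcal L_i$ restricts to $\omega_i$. By Proposition~\ref{generic}, the images of the $\psi_i$ span the target of the injection of Lemma~\ref{inject}, so the $\psi_i$ span $\Pic(\Hgn)_\Q$. By Proposition~\ref{fiber}, their restrictions to the fiber over any complex point of $\Hg$ are linearly independent.
\end{proof}

\section{Proof of Theorem \ref{main}(b)}

\begin{lemma}\label{units}
Every invertible regular function $u$ on $\Hgn$ is constant.
\end{lemma}

\begin{proof}
By Proposition~\ref{fiber}, $u$ is constant on the fibers of the smooth surjection $\pi_n$. Its two pullbacks to the reduced stack $\Hgn\times_{\Hg}\Hgn$ therefore agree, so $u$ descends to an invertible function on $\Hg$, and hence on $H_g$.

Pull this function back along the surjection $F(\A^1,2g+2)\to H_g$ that sends $(t_1,\dots,t_{2g+2})$ to the curve branched at the $t_k$. By unique factorization, the result has the form
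\[c\prod_{k<l}(t_k-t_l)^{\nu_{kl}},\qquad c\in\C^\times,\quad \nu_{kl}\in\mathbb Z.\]
It is invariant under permutations of the $t_k$, so the exponents $\nu_{kl}$ are all equal. It is invariant under a common rescaling of the $t_k$, so their sum is zero. Thus $u=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The kernel of the restriction $\Cl(\bHgn)_\Q\to\Cl(\Hgn)_\Q$ is spanned by the boundary divisors $D_1,\dots,D_h$. By part (a), the $\psi_i$ and the $D_k$ span $\Cl(\bHgn)_\Q$.

Suppose that $\sum m_i\psi_i=\sum b_kD_k$ in $\Cl(\bHgn)_\Q$. After multiplying by a positive integer, we may assume that the coefficients are integers and that $\bigotimes_i\mathcal L_i^{\otimes m_i}$ has a nonzero rational section $s$ with
\[\dv(s)=\sum b_kD_k\]
as cycles on $\bHgn$. Since $\Hgn$ is smooth and does not meet the $D_k$, the section $s$ is regular and nowhere vanishing on $\Hgn$. Proposition~\ref{fiber}, applied to one fiber of $\pi_n$, shows that every $m_i$ is zero. Then $s$ is an invertible function on $\Hgn$, so it is constant by Lemma~\ref{units}. Therefore $\dv(s)=0$, and every $b_k$ is zero.
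\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
Arbarello, E. and Cornalba, M.
\newblock ``The Picard groups of the moduli spaces of curves.''
\newblock {\em Topology}, 26(2):153--171, 1987.

\bibitem{ACG}
Arbarello, E., Cornalba, M. and Griffiths, P.~A.
\newblock {\em Geometry of algebraic curves. Vol. II}.
\newblock Grundlehren Math. Wiss., vol. 268, Springer, 2011.

\bibitem{AV}
Arsie, A. and Vistoli, A.
\newblock ``Stacks of cyclic covers of projective spaces.''
\newblock {\em Compos. Math.}, 140(3):647--666, 2004.

\bibitem{BM}
Barros, I. and Mullane, S.
\newblock ``The Kodaira classification of the moduli of hyperelliptic curves.''
\newblock With an appendix by I. Schwarz. arXiv:2106.13774.

\bibitem{CL}
Canning, S. and Larson, H.
\newblock ``The rational Chow rings of moduli spaces of hyperelliptic curves with marked points.''
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}

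\bibitem{cornalba}
Cornalba, M.
\newblock ``The Picard group of the moduli stack of stable hyperelliptic curves.''
\newblock {\em Rend. Lincei Mat. Appl.}, 18(1):109--115, 2007.

\bibitem{CH}
Cornalba, M. and Harris, J.
\newblock ``Divisor classes associated to families of stable varieties, with applications to the moduli space of curves.''
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 21(3):455--475, 1988.

\bibitem{harer}
Harer, J.
\newblock ``The second homology group of the mapping class group of an orientable surface.''
\newblock {\em Invent. Math.}, 72(2):221--239, 1983.

\bibitem{knudsen}
Knudsen, F.
\newblock ``The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$.''
\newblock {\em Math. Scand.}, 52(2):161--199, 1983.

\bibitem{landi}
Landi, A.
\newblock ``The Picard group of the stack of pointed smooth cyclic covers of the projective line.''
\newblock arXiv:2310.20045.

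\bibitem{mumford}
Mumford, D.
\newblock {\em Abelian varieties}.
\newblock Oxford Univ. Press, 1970.

\bibitem{pernice}
Pernice, M.
\newblock ``The integral Chow ring of the stack of 1-pointed hyperelliptic curves.''
\newblock {\em Int. Math. Res. Not.}, 2022. arXiv:2005.01513.

\bibitem{scavia}
Scavia, F.
\newblock ``Rational Picard group of moduli of pointed hyperelliptic curves.''
\newblock {\em Int. Math. Res. Not.}, 2020. arXiv:1806.05345.

\bibitem{vistoli}
Vistoli, A.
\newblock ``Intersection theory on algebraic stacks and on their moduli spaces.''
\newblock {\em Invent. Math.}, 97(3):613--670, 1989.

\end{thebibliography}

\end{document}
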